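\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\K{\mathcal{K}}
\def\e{\mathbf{e}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Branching Brownian motion with a general fitness function:\\
the free boundary problem, convergence and oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
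We consider the free boundary problem describing a large population of branching Brownian particles in $\R^d$, in which the least fit particle is removed at each branching. For spherically symmetric fitness, Berestycki, Brunet, Nolen and Penington proved well-posedness and convergence to a steady state. We prove well-posedness, and the hydrodynamic limit, for general Lipschitz fitness functions. Convergence to the steady state holds for every confining fitness when $d=1$, but not when $d\ge2$: we construct time-periodic solutions for a smooth fitness with a single critical point. In high dimension they occur even for a concave fitness.
\end{abstract}

\section{Introduction and main results}

Let $\F:\R^d\to\R$ be a function, called the fitness, and write $\Omega_\ell=\{x:\F(x)>\ell\}$. Given a Borel probability measure $\mu_0$ on $\R^d$, we look for a density $u(x,t)\ge0$ and a level $\ell(t)$ such that
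\begin{equation}\label{pb}
\begin{cases}
\partial_tu=\Delta u+u, & t>0,\ x\in\Omega_{\ell(t)},\\
u(x,t)=0, & t>0,\ x\notin\Omega_{\ell(t)},\\
\int_{\R^d}u(x,t)\,\dd x=1, & t>0,\\
u(\cdot,t)\to\mu_0 & \text{weakly as }t\searrow0.
\end{cases}
\end{equation}
This problem was formulated by Berestycki, Brunet, Nolen and Penington \cite{BBNP1}, who solved it for $\F(x)=-\|x\|$, the \emph{Brownian bees}. Let $\B(r)$ be the open ball of radius $r$ about the origin. Let $R_\infty$ be the radius for which the principal Dirichlet eigenvalue of $-\Delta$ on $\B(R_\infty)$ is $1$, and let $U$ be the eigenfunction, of unit mass and extended by zero. Theorems 1.1 and 1.2 of \cite{BBNP1} state that for the Brownian bees, and every $\mu_0$, there is a unique classical solution, and that $-\ell(t)\to R_\infty$ and $u(\cdot,t)\to U$ uniformly as $t\to\infty$. The extension to fitness functions without spherical symmetry is left open there. We show that the first theorem extends in every dimension, and that the second extends if and only if $d=1$.

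Call a point $x$ \emph{regular} if there are an open ball $O\ni x$, a unit vector $\e$ and $c>0$ such that
\begin{equation}\label{reg}
\F(y+s\e)\le\F(y)-cs\qquad\text{whenever $s>0$ and $y,\,y+s\e\in O$}.
\end{equation}
For $\F\in C^1$ this means $\nabla\F(x)\ne0$. Let $Z$ be the set of points which are neither regular nor global maximisers. We call $\F$ \emph{admissible} if it is Lipschitz, its global maximisers (if any) form a null set, and $Z$ is polar, that is, almost surely not visited by Brownian motion at positive times. For example, $Z=\emptyset$ for every concave function. When $d\ge2$, every Lipschitz $C^1$ function with countably many critical points is admissible. Since \eqref{pb} involves only the level sets, one may also compose $\F$ with any continuous strictly increasing function.

We require $\ell:(0,\infty)\to[-\infty,\infty)$ to be upper semicontinuous, so that $Q=\{(x,t):t>0,\ \F(x)>\ell(t)\}$ is open, and we require $u\in C^{2,1}(Q)$. A pair $(u,\ell)$ satisfying \eqref{pb} is a \emph{classical solution} if $u$ is continuous on $\R^d\times(0,\infty)$. It is a \emph{solution} if $u$ is bounded on $\R^d\times[a,b]$ whenever $0<a<b$, and continuous at every $(x,t)$ with $x\notin Z$. For a classical solution, $e^{-t}u$ is a non-negative subsolution of the heat equation with bounded mass, so the boundedness follows from the mean value inequality. The two notions therefore agree when $Z=\emptyset$.

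\begin{thm}\label{thm:exists}
Let $\F$ be admissible. For every $\mu_0$, problem \eqref{pb} has a unique solution, which is classical if $Z=\emptyset$. It has the following properties.
\begin{itemize}
\item $\ell$ is finite and continuous on $(0,\infty)$, and $\ell(t)\to\ell(0):=\inf_{\supp\mu_0}\F$ as $t\searrow0$.
\item $\ell(s+h)\ge\ell(s)-C\sqrt{h\log(1/h)}$ for $s\ge0$ and $0<h\le\frac14$, where $C$ depends only on $d$ and the Lipschitz constant of $\F$.
\item If $\Omega_{\ell(t)}$ is connected, then $u(\cdot,t)>0$ in $\Omega_{\ell(t)}$.
\item If $\tilde u$ is the solution with initial measure $\tilde\mu_0$, then $\|u(\cdot,t)-\tilde u(\cdot,t)\|_{L^1}\le e^t|\mu_0-\tilde\mu_0|(\R^d)$.
\item If $d=2$ and $\{\F\le\F(x)\}$ has positive upper Lebesgue density at each $x\in Z$, then the solution is classical. This covers Morse functions without local minima.
\end{itemize}
\end{thm}

The exception made for $Z$ cannot be removed: at a local minimum of $\F$, the function $u$ may be discontinuous (Remark~\ref{rmk:min}).

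We turn to large times. Call an admissible $\F$ \emph{confining} if $Z=\emptyset$, $\F(x)\to-\infty$ as $\|x\|\to\infty$, and the sets $\Omega_\ell$ are connected. For convergence it is enough that a single level set be a sphere.

\begin{thm}\label{thm:conv}
Let $\F$ be confining, and suppose that $\Omega_{\ell_\infty}=\B(R_\infty)$ for some $\ell_\infty$. Then, for every $\mu_0$,
\[
\lim_{t\to\infty}\ell(t)=\ell_\infty\qquad\text{and}\qquad\lim_{t\to\infty}\|u(\cdot,t)-U\|_{L^\infty}=0.
\]
When $d=1$, the hypotheses hold, up to a translation, for every admissible $\F$ tending to $-\infty$ at infinity.
\end{thm}

In higher dimensions the steady state need not attract all solutions.

\begin{thm}\label{thm:per}
For every $d\ge2$ there is a confining $\F\in C^\infty(\R^d)$, with $x\cdot\nabla\F(x)<0$ for $x\ne0$, such that \eqref{pb} has a classical solution $(u,\ell)$ which is periodic in time, with $\ell$ not constant. For every $d\ge400$ there is also a concave confining $\F$ with such a solution.
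\end{thm}

We have not optimised the number $400$. We do not know whether a concave fitness can produce oscillations in the plane, or whether $u$ is always continuous at saddle points when $d\ge3$.

\subsection*{Motivation and related works}

In the $N$-particle branching Brownian motion ($N$-BBM) with fitness $\F$, particles follow independent Brownian motions with generator $\Delta$ and split in two at rate $1$. At each splitting a particle of lowest fitness is removed. The $d$-dimensional model was introduced by N.~Berestycki and Zhao \cite{BZ}, for $\F(x)=\|x\|$ and for linear $\F$. Problem \eqref{pb} is proposed in \cite{BBNP1} as its hydrodynamic limit for a general fitness. Our method confirms this.

\begin{thm}\label{thm:hydro}
Let $\F$ be admissible, and start the $N$-BBM from independent positions with law $\mu_0$. For each $t>0$, its empirical measure $\mu^N_t$ converges weakly to $u(x,t)\,\dd x$, in probability, as $N\to\infty$.
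\end{thm}

For monotone fitness on the line, the hydrodynamic limit is due to De Masi, Ferrari, Presutti and Soprano-Loto \cite{DFPS}, global existence to Berestycki, Brunet and Penington \cite{BBP}, and precise large time asymptotics to Berestycki, Penington and Tough \cite{BPT}. The hydrodynamic limit of the Brownian bees is in \cite{BBNP2}. Further one-dimensional models are treated in \cite{Atar,BF,Mercer}, and a multidimensional model in which selection depends on the density, rather than on a fitness, in \cite{AMW}. The analysis in \cite{BBNP1} rests on a closed equation, with a comparison principle, for the radial distribution function. There is no such equation for a general $\F$, because $\F(B_t)$ is not a Markov process. To our knowledge, Theorems \ref{thm:exists}--\ref{thm:hydro} are the first results of their kind in this setting.

We work instead with the inverse first-passage problem, and borrow several ideas from its literature. The time discretisation is Anulova's \cite{Anu}. Klump and Savov \cite{KS} prove existence of a barrier for general processes, assuming a crossing property like Lemma~\ref{lem:reg}(c); their uniqueness theorem requires an order-preserving Markov process. Lemma~\ref{lem:ord} adapts an argument of Beiglb\"ock, Eder, Elgert and Schmock \cite{BEES}, and Lemma~\ref{lem:loynes} is a quantitative form of the uniqueness argument of Loynes \cite{Loynes}; see also \cite{BEES}. The main new ingredient in Theorem~\ref{thm:exists} is the continuity of $u$. We obtain it by showing that the mass constraint limits the speed at which the domain can shrink. Theorem~\ref{thm:conv} uses symmetrisation, in the spirit of Talenti \cite{Tal}, to compare with the Brownian bees. Theorem~\ref{thm:per} is proved by a Hopf bifurcation, following the scheme of Crandall and Rabinowitz \cite{CR}, from a suitably designed thin domain.

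Section~\ref{sec:ifp} introduces the inverse first-passage problem, which is solved in Sections \ref{sec:tools} and \ref{sec:barrier}. Theorems \ref{thm:exists}--\ref{thm:hydro} are proved, in that order, in Sections \ref{sec:u}--\ref{sec:hydro}. The thin domains are constructed in the Appendix.

\section{The inverse first-passage problem}\label{sec:ifp}

In Sections \ref{sec:ifp}--\ref{sec:conv} and \ref{sec:hydro}, $\F$ is admissible and, without loss of generality, $1$-Lipschitz. Let $B$ be a Brownian motion with generator $\Delta$, and $P_t$ its semigroup. Unless a starting point is indicated by a subscript, $B_0$ has law $\mu_0$. For $T\in(0,\infty]$ and an upper semicontinuous $\ell:(0,T)\to[-\infty,\infty)$, put
\[
\tau=\tau_\ell=\inf\{t\in(0,T):\F(B_t)\le\ell(t)\}\wedge T .
\]
Note that $\F(B_\tau)\le\ell(\tau)$ if $0<\tau<T$. We call $\ell$ a \emph{barrier on $(0,T)$} for $\mu_0$ if $\P(\tau>t)=e^{-t}$ for all $0\le t<T$, and simply a \emph{barrier} if $T=\infty$. A barrier defines probability measures
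\[
\mu_t=e^t\,\P(B_t\in\cdot\,,\ \tau>t).
\]
By the Markov property,
\begin{equation}\label{dom}
\mu_t\le e^{t-s}P_{t-s}\mu_s,\qquad0\le s<t.
\end{equation}

\begin{thm}\label{thm:barrier}
Every $\mu_0$ has exactly one barrier $\ell$. It has the first two properties listed in Theorem~\ref{thm:exists}, and $\ell(t)=\inf_{\supp\mu_t}\F$ for $t>0$.
\end{thm}

The solution of \eqref{pb} will be the density of $\mu_t$.

\section{Toolbox}\label{sec:tools}

\subsection{Regular points}

\begin{lem}\label{lem:reg}
\begin{itemize}
\item[(a)] Every level set of $\F$ is Lebesgue null.
\item[(b)] Near a regular point $x$, the set $\{\F=\F(x)\}$ is a Lipschitz graph over $\e^\perp$, and $\Omega_{\F(x)}$ is the region on the side of $-\e$.
\item[(c)] Let $\ell<\sup\F$ be upper semicontinuous on $(0,T)$. Almost surely, $t\mapsto\F(B_t)-\ell(t)$ has no local minimum of value $0$ in $(0,T)$.
\end{itemize}
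\end{lem}

\begin{proof}
Part (b) follows from \eqref{reg} and the Lipschitz bound. The regular points are covered by countably many balls $O$ as in \eqref{reg}. The other points form a null set, since polar sets are null. This gives (a).

At a local minimum $t$ of value $0$, the point $B_t$ is not a global maximiser, and so is almost surely regular. It thus suffices to fix one of the balls $O$ and rationals $0<a<b<T$, and to show that the event
\[
B([a,b])\subset O,\qquad\min_{t\in[a,b]}\big(\F(B_t)-\ell(t)\big)=0
\]
is null. Fix the increments $(B_t-B_a)_{t\in[a,b]}$ and the component of $B_a$ orthogonal to $\e$. By \eqref{reg}, the event occurs for at most one value of $B_a\cdot\e$. Since $B_a$ has a density and is independent of the increments, Fubini's theorem concludes the proof.
\end{proof}

\subsection{Ordered laws}

Equip $\mathcal S_T=C([0,T);\R^d)\times[0,T]$ with locally uniform convergence of paths. A probability measure $\Pi$ on $\mathcal S_T$ is \emph{ordered} if $\Pi\otimes\Pi$ gives no mass to the set of pairs $(w,s),(w',s')$ with
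\[
s<s'\qquad\text{and}\qquad\F(w_s)>\F(w'_s).
\]
This set is open. Hence the support of an ordered law contains no such pair, and weak limits of ordered laws are ordered.

\begin{lem}\label{lem:ord}
Suppose that $(B,\sigma)$ has an ordered law $\Pi$, that $B$ is a Brownian motion with initial law $\mu_0$, and that $\P(\sigma>t)=e^{-t}$ for $0\le t<T$. Then $\sigma=\tau_\ell$ almost surely, for some barrier $\ell$ on $(0,T)$.
\end{lem}

\begin{proof}
Put $\ell(t)=\inf\{\F(w_t):(w,s)\in\supp\Pi,\ s>t\}$. This is an infimum of upper semicontinuous functions of $t$, equal to $\F(w_t)$ for $t<s$ and to $+\infty$ for $t\ge s$. So it is upper semicontinuous. We have $\ell(t)<\sup\F$, because $\P(\sigma>t)>0$ and $B_t$ is almost surely not a maximiser.

Almost surely, $\F(B_t)\ge\ell(t)$ for $0<t<\sigma$. Since $\Pi$ is ordered, we also have $\F(B_\sigma)\le\ell(\sigma)$ if $\sigma<T$, so $\tau_\ell\le\sigma$. Strict inequality would produce a local minimum of the kind excluded by Lemma~\ref{lem:reg}(c).
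\end{proof}

\section{Proof of Theorem \ref{thm:barrier}: Existence, uniqueness and properties of \texorpdfstring{$\ell$}{l}}\label{sec:barrier}

\subsection{Uniqueness}

\begin{lem}\label{lem:loynes}
Let $\ell$ and $\tilde\ell$ be barriers on $(0,T)$ for $\mu_0$ and $\tilde\mu_0$. Then
\[
|\mu_t-\tilde\mu_t|(\R^d)\le e^t|\mu_0-\tilde\mu_0|(\R^d)\qquad\text{for }t<T.
\]
If $\mu_0=\tilde\mu_0$, then $\tau_\ell=\tau_{\tilde\ell}$ almost surely.
\end{lem}

\begin{proof}
Couple the two Brownian motions so that they coincide on an event $A$ with $\P(A^c)=\frac12|\mu_0-\tilde\mu_0|(\R^d)$. Let $\tau,\tilde\tau$ be their passage times, $\sigma=\tau\wedge\tilde\tau$, and $I=\{t:\ell(t)\ge\tilde\ell(t)\}$. On $A\cap\{\sigma<T\}$, we have $\sigma=\tau$ if $\sigma\in I$, and $\sigma=\tilde\tau$ otherwise. Since $\tau$ and $\tilde\tau$ have the same law,
\[
\P(A,\ \sigma\le t)\le\P\big(\tau\in(0,t]\cap I\big)+\P\big(\tilde\tau\in(0,t]\setminus I\big)=1-e^{-t}.
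\]
Thus the measure $e^t\P(B_t\in\cdot\,,A,\sigma>t)$ has mass at least $1-e^t\P(A^c)$. It lies below both $\mu_t$ and $\tilde\mu_t$, which proves the inequality. If $\P(A)=1$, then $\sigma$ has the same law as $\tau$ and $\tilde\tau$, and hence equals both.
\end{proof}

The uniqueness of $\ell$ itself will follow from the formula $\ell(t)=\inf_{\supp\mu_t}\F$, proved below for any barrier.

\subsection{Existence}\label{sec:scheme}

Let $\delta>0$. By Lemma~\ref{lem:reg}(a), we can successively choose levels $\ell_1,\ell_2,\dots$ such that
\[
\sigma^\delta=\min\{k\delta:k\ge1,\ \F(B_{k\delta})\le\ell_k\}
\]
satisfies $\P(\sigma^\delta>k\delta)=e^{-k\delta}$ for all $k$. The laws of $(B,\sigma^\delta)$ on $\mathcal S_\infty$ are ordered and tight. Lemma~\ref{lem:ord} applies to any limit point as $\delta\to0$, so a barrier exists. By Lemma~\ref{lem:loynes} the limit point is unique. In particular,
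\begin{equation}\label{scheme}
e^t\,\P(B_t\in\cdot\,,\ \sigma^\delta>t)\to\mu_t\qquad\text{weakly as }\delta\to0.
\end{equation}

\subsection{Properties of \texorpdfstring{$\ell$}{l}}

Let $\ell$ be any barrier. Set $\varpi(h)=C_0\sqrt{h\log(1/h)}$, with $C_0=C_0(d)$ so large that $\P_0(\max_{[0,h]}\|B\|\ge\varpi(h))\le h/8$ for $0<h\le\frac14$.

\begin{lem}\label{lem:kill}
Let $s\ge0$, $0<h\le\frac14$ and $z\in\R$. If $\mu_s(\F<z)\le h/8$, then $\ell(s')\ge z-\varpi(h)$ for some $s'\in(s+h/2,s+h]$.
\end{lem}

\begin{proof}
Given $\tau>s$, the probability that $\tau\in(s+h/2,s+h]$ is $e^{-h/2}-e^{-h}>h/4$. So with positive probability this happens while $\F(B_s)\ge z$ and $\|B_\tau-B_s\|<\varpi(h)$. In that case $\ell(\tau)\ge\F(B_\tau)\ge z-\varpi(h)$.
\end{proof}

Write $\ell^*(s)=\inf_{\supp\mu_s}\F$, so that $\ell^*\ge\ell$ on $(0,\infty)$. We claim that
\begin{equation}\label{oneside}
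\ell(s+h)\ge\ell^*(s)-C\varpi(h),\qquad s\ge0,\quad0<h\le\tfrac14 .
\end{equation}
We may assume that $\ell^*(s)$ is finite. Put $t=s+h$ and $s_0=s$. As long as $s_k<t$, Lemma~\ref{lem:kill} gives $s_{k+1}\le t$ with
\[
t-s_{k+1}<\tfrac12(t-s_k)\qquad\text{and}\qquad\ell(s_{k+1})\ge\ell^*(s_k)-\varpi(t-s_k).
\]
Since $\sum_k\varpi(2^{-k}h)\le C\varpi(h)$, the claim follows by upper semicontinuity at $t$.

Letting $h\to0$ in \eqref{oneside}, and using upper semicontinuity again, we find that $\ell=\ell^*$ on $(0,\infty)$ and that $\ell$ is right-continuous. Since $\tau$ has full support, $\ell$ is finite on a dense set, and hence everywhere by \eqref{oneside}. As $t\searrow0$, \eqref{oneside} gives $\liminf\ell(t)\ge\ell^*(0)$. The weak convergence $\mu_t\to\mu_0$ gives $\limsup\ell^*(t)\le\ell^*(0)$.

It remains to prove left-continuity. By \eqref{oneside}, the limit $\ell(t-)$ exists and is at most $\ell(t)$. Suppose that $\ell(t-)<z<\ell(t)$. For small $h$ we have $\ell<z$ on $[t-h,t)$. Moreover $\mu_{t-h}(\Omega_z)>0$, because $\P(\tau>t)>0$ and paths are continuous. Since $\tau\in(t-h,t)$ with positive probability, $\Omega_z\ne\R^d$. Every component of $\Omega_z$ therefore contains a non-empty open set on which $\F<\ell(t)$. With positive probability, the path stays in its component during $[t-h,t]$ and ends in this open set. Then $\P(\tau=t)>0$, a contradiction. This proves Theorem~\ref{thm:barrier}.

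\section{Proof of Theorem \ref{thm:exists}: Existence and uniqueness of \texorpdfstring{$u$}{u}}\label{sec:u}

Let $\ell$ be the barrier for $\mu_0$. By \eqref{dom}, $\mu_t$ has a density bounded by $e^t(4\pi t)^{-d/2}$. By It\^o's formula, this density solves $\partial_tu=\Delta u+u$ in $Q$ in the sense of distributions, so it has a smooth version $u$ there. Set $u=0$ outside $Q$, and abbreviate $u(\cdot,t)$ to $u(t)$. As $t\mapsto\mu_t$ is weakly continuous, $u(t)$ is the density of $\mu_t$ for every $t>0$, and \eqref{pb} holds. By the strong maximum principle, $u(t)$ is either positive or identically zero on each component of $\Omega_{\ell(t)}$.

Lebesgue measure is reversible for Brownian motion. Hence, for $0<s<t$ and almost every $y$,
\begin{equation}\label{back}
u(y,t)=e^{t-s}\,\E_y\big[u(B_{t-s},s)\,;\ \F(B_r)>\ell(t-r)\ \ \forall r\in[0,t-s]\big].
\end{equation}
Bounds deduced from \eqref{back} on open sets hold at every point, by the continuity of $u$ in $Q$. Comparing the masses of the two sides of \eqref{dom}, we also obtain
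\begin{equation}\label{loss}
\int_{\{\F\le\ell(t)\}}P_h\,u(t-h)\,\dd x\le1-e^{-h}\le h,\qquad0<h<t.
\end{equation}

\subsection{Continuity of \texorpdfstring{$u$}{u}}

If the domain shrank much faster than the diffusive scale, $u$ could fail to vanish continuously at the boundary. The next lemma shows that this is incompatible with \eqref{loss}. Fix $K\ge4$ such that
\[
p:=\P_0\Big(\max_{[0,3]}\|B\|<K/2\Big)>\tfrac12 .
\]

\begin{lem}\label{lem:shrink}
For every $t_0>0$ there are arbitrarily small $h>0$ with $\ell(t_0-h)\ge\ell(t_0)-K\sqrt h$.
\end{lem}

\begin{proof}
Suppose instead that
\begin{equation}\label{fast}
\ell(t_0-h)<\ell(t_0)-K\sqrt h\qquad\text{for }0<h\le h_0.
\end{equation}
Let $A$ be a component of $\Omega_{\ell(t_0)}$ on which $u(t_0)>0$. Since $\ell(t_0)>\ell(t_0-h_0)\ge\inf\F$, the complement of $A$ has interior points, so $\partial A$ is not polar. It contains no global maximiser, and therefore contains a regular point. By Lemma~\ref{lem:reg}(b), $\partial A$ contains a Lipschitz graph $\Sigma$ over a small closed ball of $\e^\perp$, and $\F\le\ell(t_0)$ just beyond $\Sigma$ in the direction $\e$.

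Decrease $h_0$ so that $u(t_0-h_0)$ is positive somewhere in $A$. The connected set $\{\dist(\cdot,A)<K\sqrt{h_0}\}$ lies in $\Omega_{\ell(t_0-h_0)}$ by \eqref{fast}, so $u(t_0-h_0)$ is positive on it. Put $h_k=4^{-k}h_0$. We claim that, for some $c>0$ and all $k\ge0$,
\begin{equation}\label{lower}
u(y,t_0-h_k)\ge cp^k\qquad\text{if }\dist(y,\Sigma)\le\tfrac12K\sqrt{h_k}.
\end{equation}
For $k=0$ this holds by compactness. For $k\ge1$, apply \eqref{back} with $t=t_0-h_k$ and $s=t_0-h_{k-1}$, so that $t-s=3h_k$. With probability $p$, the path moves by less than $\frac12K\sqrt{h_k}$. It then stays within distance $K\sqrt{h_k}=\frac12K\sqrt{h_{k-1}}$ of $\Sigma$, and it survives by \eqref{fast}. So \eqref{lower} follows by induction.

For large $k$, the layer $\{x+s\e:x\in\Sigma,\ 0<s<\sqrt{h_k}\}$ lies in $\{\F\le\ell(t_0)\}$. Its measure is a fixed positive multiple of $2^{-k}$. On this layer, \eqref{lower} gives $P_{h_k}u(t_0-h_k)\ge c'p^k$. Now \eqref{loss} yields $p^k2^{-k}\le C4^{-k}$ for all large $k$, contradicting $p>\frac12$.
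\end{proof}

Since $\ell$ is continuous, $u$ can only be discontinuous at points $(x_0,t_0)$ with $\F(x_0)=\ell(t_0)$. Such an $x_0$ is not a global maximiser. Suppose that it is regular. For $\xi=s\e+\xi'$ small, with $s\ge0$ and $\xi'\perp\e$, we have $\F(x_0+\xi)\le\ell(t_0)-cs+\|\xi'\|$. Along the sequence $h_j\to0$ given by Lemma~\ref{lem:shrink}, the events
\[
\F(x_0+B_{h_j})<\ell(t_0-h_j)
\]
therefore have $\P_0$-probability bounded below. By Blumenthal's zero-one law, infinitely many of them occur almost surely. As $\F$ and $\ell$ are continuous, each such strict inequality persists when $(x_0,t_0)$ is replaced by a nearby point $(y,t)$. By dominated convergence, the survival probability in \eqref{back}, with $s=t_0/2$, tends to $0$ as $(y,t)\to(x_0,t_0)$. Hence $u(y,t)\to0$, and $(u,\ell)$ is a solution.

Now let $d=2$, and assume only that $\{\F\le\ell(t_0)\}$ has positive upper density at $x_0$. Let $m$ be the upper limit of $u$ at $(x_0,t_0)$. By \eqref{dom}, $m\le e^h(P_hu(t_0-h))(x_0)$. As $h\to0$, the bounded functions $\xi\mapsto u(x_0+\sqrt h\,\xi,t_0-h)$ are locally uniformly at most $m+o(1)$, and have Gaussian average at least $m-o(1)$. So they converge to $m$ in $L^1_{\mathrm{loc}}$. Thus, for any fixed $L$, $P_hu(t_0-h)\to m$ uniformly on $x_0+\B(L\sqrt h)$. Along a suitable sequence of $h$, \eqref{loss} gives $(m-o(1))\,cL^2h\le h$, with $c>0$ independent of $L$. Therefore $m=0$.

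\subsection{Uniqueness}

Let $(u,\ell)$ now be any solution, $0<s<t$, and $(y,t)\in Q$. Under $\P_y$, the process $e^ru(B_r,t-r)$, $r\le t-s$, is a bounded local martingale until $(B_r,t-r)$ leaves $Q$. At the exit time $B$ is almost surely not in $Z$, so the process tends to $0$ there. This proves \eqref{back}. Reversing time and using the mass constraint, we see that $\ell(s+\cdot)$ is a barrier for $u(x,s)\,\dd x$, with associated densities $u(s+\cdot)$.

Letting $s\to0$ in \eqref{dom} gives $u(t)\le e^tP_t\mu_0$. If $\tilde u$ is a second solution with the same $\mu_0$, then $u(s)$ and $\tilde u(s)$ both have mass $1$ and lie below a function of mass $e^s$. By Lemma~\ref{lem:loynes},
\[
\|u(t)-\tilde u(t)\|_{L^1}\le e^{t-s}\|u(s)-\tilde u(s)\|_{L^1}\le2e^{t-s}(e^s-1)\xrightarrow[s\to0]{}0.
\]
By Theorem~\ref{thm:barrier} the two levels agree as well, and then $u=\tilde u$ pointwise. The remaining assertions of Theorem~\ref{thm:exists} follow from Theorem~\ref{thm:barrier} and Lemma~\ref{lem:loynes}.

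\begin{rmk}\label{rmk:min}
Let $d\ge2$, $\|z\|>R_\infty$, and $\F(x)=\min(-\|x\|,\ 2\|x-z\|-\|z\|-1)$. This fitness is admissible, and $Z$ consists of the local minimum $z$ and one other point. For $\ell<\F(z)=-\|z\|-1$ we have $\Omega_\ell=\B(-\ell)$. So if $\ell(0)<\F(z)$, the solution is that of the Brownian bees until the first time $t_1$ at which $\ell(t_1)=\F(z)$. This time is finite by \cite[Theorem 1.2]{BBNP1}. Then $u(z,t_1-)>0=u(z,t_1)$, so there is no classical solution.
\end{rmk}

\section{Proof of Theorem \ref{thm:conv}: Convergence to the steady state}\label{sec:conv}

If $d=1$, polar sets are empty, so an admissible $\F$ has no local minimum. If $\F\to-\infty$, the sets $\Omega_\ell$ are then bounded intervals. By Lemma~\ref{lem:reg}(a) their lengths vary continuously from $0$ to $\infty$, so one of them has length $2R_\infty=\pi$. This proves the last assertion of the theorem.

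We now prove the convergence. Write $\B=\B(R_\infty)$, and let $P^O_t$ be the Dirichlet heat semigroup of an open set $O$. By \eqref{dom}, $u(t)\le M:=e(4\pi)^{-d/2}$ for $t\ge1$.

\paragraph{Step 1: comparison with the Brownian bees.}
Write $f\prec g$ if $\int_Af\le\int_{\B(r)}g$ for all $r$ and all Borel sets $A$ with $|A|=|\B(r)|$. This relation is preserved by $P_\delta$. Indeed, let $f^*$ be the symmetric decreasing rearrangement of $f$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} gives the first inequality in
\[
\int_AP_\delta f\le\int f^*\,P_\delta\mathbf 1_{\B(r)}\le\int g\,P_\delta\mathbf 1_{\B(r)}=\int_{\B(r)}P_\delta g .
\]
The second holds because $P_\delta\mathbf 1_{\B(r)}$ is radially decreasing, and so is a mixture of indicators of centred balls.

Run the scheme of Section~\ref{sec:scheme} with fitness $-\|x\|$ and initial measure $\delta_0$, and let $g_k$ be the normalised density of the survivors at time $k\delta$. With $g_0=\delta_0$,
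\[
\int_{\B(r)}g_{k+1}=\min\Big(1,\ e^\delta\int_{\B(r)}P_\delta g_k\Big).
\]
Since $P_\delta\mu_0\prec P_\delta\delta_0$, induction using \eqref{dom} and the mass constraint gives $u(k\delta)\prec g_k$ for $k\ge1$. By \eqref{scheme}, $u(t)\prec\bar u(t)$, where $\bar u$ is the Brownian bees solution started from $\delta_0$. By \cite[Theorem 1.2]{BBNP1}, $\bar u(t)\to U$ uniformly. Hence every $L^1$ limit point $f$ of $u(t)$ as $t\to\infty$ satisfies $f\prec U$.

\paragraph{Step 2: compactness.}
Fix $\ell_1<\ell_\infty$. The bounded connected set $O=\Omega_{\ell_1}$ contains $\overline\B$, so its principal eigenvalue $\lambda$ is less than $1$. Let $\varphi>0$ be the eigenfunction. If $\ell\le\ell_1$ on $[s,t]$, then $u(t)\ge e^{t-s}P^O_{t-s}u(s)$, and so
\[
\|\varphi\|_{L^\infty}\ge\int u(t)\varphi\ge e^{(1-\lambda)(t-s)}\int u(s)\varphi>0.
\]
Thus $\ell$ cannot stay below $\ell_1$ for ever. If $s\ge1$ and $\ell(s)=\ell_1$, then $u(s)$ is a probability density on $O$ bounded by $M$, so $\int u(s)\varphi$ is bounded below independently of $s$. The excursions of $\ell$ below $\ell_1$ after time $1$ therefore have bounded length. By \eqref{oneside}, $\ell$ is bounded below on $[1,\infty)$, and the functions $u(t)$, $t\ge1$, are supported in a fixed ball.

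For each $h\in(0,1)$, the family $\{e^hP_hu(t-h)\}_{t\ge2}$ is then precompact in $L^1$. By \eqref{dom}, $\|u(t)-e^hP_hu(t-h)\|_{L^1}=e^h-1$. So $\{u(t)\}_{t\ge2}$ is precompact too.

\paragraph{Step 3: convergence in $L^1$.}
By Theorem~\ref{thm:exists}, problem \eqref{pb} defines a semigroup $S_t$ of $L^1$-continuous maps on probability densities. The set $\K$ of limit points of $u(t)$ is non-empty and compact, and $S_t\K=\K$. Its elements are bounded by $M$.

Let $g\in\K$. By Step 1, $S_tg\prec U$, so the domain carrying $S_tg$ has measure at least $|\B|$. The level of this solution is therefore at most $\ell_\infty$ for all $t>0$, and
\[
S_tg\ge e^tP^\B_tg.
\]
In particular $I(g)=\int gU$ satisfies $I(S_tg)\ge I(g)$.

Let $f$ minimise $I$ on $\K$. For each $t>0$, write $f=S_tg_t$ with $g_t\in\K$. Minimality forces $I(g_t)=I(f)$, and so $f=e^tP^\B_tg_t$ on $\B$. Letting $t\to\infty$, the spectral gap of $\B$ shows that $f=cU$ on $\B$ for some constant $c$. Now $f=S_1g_1$ is continuous, and is positive exactly on some set $\Omega_\ell$ with $\ell\le\ell_\infty$. It vanishes on $\partial\B$, so $\ell=\ell_\infty$, and hence $f=U$.

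On the other hand, every $g\in\K$ satisfies $I(g)\le\int g^*U\le\int U^2$, because $g\prec U$ and $U$ is radially decreasing. So every element of $\K$ is a minimiser, and $\K=\{U\}$.

\paragraph{Step 4: convergence of $\ell$, and uniform convergence.}
Since $u(t)\to U$ in $L^1$, we have $\limsup\ell(t)\le\ell_\infty$. Fix $h\le\frac14$. For large $t$, Lemma~\ref{lem:kill} applies with $s=t-h$ and $z=\ell_\infty$. Together with \eqref{oneside}, it gives $\ell(t)\ge\ell_\infty-C\varpi(h)$. Hence $\ell(t)\to\ell_\infty$.

Points of level $\ell_\infty$ are regular, so $\{\F\ge\ell_\infty\}=\overline\B$. Given $\eps>0$, the set $\Omega_{\ell(t)}$ therefore eventually lies between the balls $\B_\pm=\B(R_\infty\pm\eps)$, and then
\[
eP_1^{\B_-}u(t-1)\le u(t)\le eP_1^{\B_+}u(t-1).
\]
As $t\to\infty$, these bounds converge uniformly to $eP^{\B_\pm}_1U$. As $\eps\to0$, the latter converge uniformly to $U$, because $U$ is uniformly close to its dilates, which are eigenfunctions of $\B_\pm$ with eigenvalues close to $1$. This proves Theorem~\ref{thm:conv}.

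\section{Proof of Theorem \ref{thm:per}: Periodic solutions}\label{sec:per}

Say that a subset of $\C$ \emph{surrounds $0$} if it is not contained in a closed half-plane with $0$ on its boundary. Such a set has a finite subset with the same property, and the property is stable under small perturbations of that subset.

Let $D\subset\R^d$ be a bounded domain with principal eigenvalue $\lambda_D$. For real $\omega\ne0$, let $\psi_\omega\in H^1_0(D)$ solve
\begin{equation}\label{psi}
(i\omega-\lambda_D-\Delta)\psi_\omega=1.
\end{equation}
If $D$ is smooth, with outward normal $\nu$, put $H_\omega=-\partial_\nu\psi_\omega$ on $\partial D$. We will see that $H_\omega(x)$ is the response of the total mass to an oscillation of the boundary at $x$ with frequency $\omega$. We call $D$ \emph{resonant} if $H_\omega(\partial D)$ surrounds $0$ for some $\omega>0$. This property is invariant under dilations. The next result is proved in the Appendix.

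\begin{prop}\label{prop:res}
For every $d\ge2$ there is a smooth resonant domain $D\ni0$ with $x\cdot\nu>0$ on $\partial D$. If $d\ge400$, it can be taken convex with positive principal curvatures.
\end{prop}

Fix such a domain, dilated so that $\lambda_D=1$. In this section $U$ is its principal eigenfunction, with unit mass. Thus $\int_{\partial D}\partial_\nu U=-1$, and $x\cdot\nabla U<0$ on $\partial D$ by Hopf's lemma.

\subsection{The linear response}

For $j=0,1,2$, put
\[
\|f\|_{j,\omega}=\|f\|_{C^{j+1/2}(\overline D)}+(1+|\omega|)^{(2j+1)/4}\|f\|_{L^\infty},
\]
and let $R_\omega=(i\omega-1-\Delta)^{-1}$, with Dirichlet conditions. For $|\omega|$ bounded away from $0$,
\begin{equation}\label{res}
\|R_\omega f\|_{2,\omega}+|\omega|^{3/4}\|\nabla R_\omega f\|_{L^\infty}\le C\|f\|_{0,\omega}.
\end{equation}
For bounded $\omega$ this is the elliptic Schauder estimate. For large $\omega$, apply the parabolic Schauder estimate \cite[Theorem IV.10.1]{LSU} to $e^{i\omega t}R_\omega f$. It gives $\|R_\omega f\|_{2,\omega}\le C(\|f\|_{0,\omega}+\|R_\omega f\|_{L^\infty})$, and the last term can be absorbed. The gradient bound follows by interpolation.

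Let $z=i\omega-1$. Let $\theta$ be smooth on $\overline D$, positive in $D$, and equal to $\dist(\cdot,\partial D)$ near $\partial D$. Then
\[
(z-\Delta)\frac{1-e^{-\sqrt z\,\theta}}{z}-1=e^{-\sqrt z\,\theta}\big(|\nabla\theta|^2-1-z^{-1/2}\Delta\theta\big).
\]
The right side has $\|\cdot\|_{0,\omega}$-norm $O(\omega^{-1/4})$ as $\omega\to+\infty$. By \eqref{res},
\begin{equation}\label{high}
H_\omega=(i\omega-1)^{-1/2}+O(\omega^{-1})\qquad\text{uniformly on }\partial D.
\end{equation}
If $(i\omega-1-\Delta)w=0$ in $D$ and $w=g$ on $\partial D$, Green's formula gives $\int_Dw=\int_{\partial D}gH_\omega$. Hence
\begin{equation}\label{flux}
\int_{\partial D}\partial_\nu w=(i\omega-1)\int_{\partial D}gH_\omega .
\end{equation}

\begin{lem}\label{lem:freq}
There are $\omega>0$ and smooth positive functions $g_0,g_1,g_2$ on $\partial D$ such that
\[
\int_{\partial D}g_0H_\omega=0,\qquad\int_{\partial D}g_1H_\omega=1,\qquad\int_{\partial D}g_2H_\omega=i,
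\]
and $|\int_{\partial D}g_0H_{k\omega}|\ge ck^{-1/2}$ for some $c>0$ and all integers $k\ge2$.
\end{lem}

\begin{proof}
The set $S$ of $\omega>0$ for which $H_\omega(\partial D)$ surrounds $0$ is non-empty and open. It is bounded by \eqref{high}. Let $L$ be the set of $\omega>0$ for which $H_\omega(\partial D)$ lies in a real line through $0$. The functions $\omega\mapsto\operatorname{Im}\big(H_\omega(x)\overline{H_\omega(x')}\big)$ are real analytic and vanish on $L$. They are not all identically zero, since $S\ne\emptyset$. So $L$ is countable.

Choose $\omega\in S$ such that $2\omega>\sup S$ and $k\omega\notin L$ for all $k\ge2$. As $g$ ranges over smooth positive functions, the numbers $\int gH_\omega$ form a convex cone whose closure contains $H_\omega(\partial D)$. This cone is therefore all of $\C$, which provides $g_0,g_1,g_2$. For $k\ge2$, the values of $H_{k\omega}$ lie in a closed half-plane with $0$ on its boundary, but not all on that boundary. Hence $\int g_0H_{k\omega}\ne0$, and \eqref{high} gives the lower bound.
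\end{proof}

\subsection{Bifurcation}

Fix $\omega$ and the $g_j$ as in Lemma~\ref{lem:freq}. Put $\gamma_j=-g_j/(x\cdot\nabla U)>0$ on $\partial D$, and choose smooth compactly supported vector fields $V_j$ on $\R^d$ with $V_j(x)=\gamma_j(x)x$ on $\partial D$. Then $-V_j\cdot\nabla U=g_j$ on $\partial D$. For small $\alpha\in\R^2$, write
\[
V^\alpha=V_0+\alpha_1V_1+\alpha_2V_2,\qquad\gamma^\alpha=\gamma_0+\alpha_1\gamma_1+\alpha_2\gamma_2 .
\]
For small $\rho\in\R$, the diffeomorphism $\Phi_\rho=\mathrm{id}+\rho V^\alpha$ maps $D$ onto the domain $D^\alpha_\rho$ bounded by $\{(1+\rho\gamma^\alpha(x))x:x\in\partial D\}$.

\begin{prop}\label{prop:hopf}
For every small $\eps\ne0$ there are $\alpha=O(\eps)$, a non-constant $C^1$ function $\rho(t)=O(\eps)$, and a positive classical solution $u$ of $\partial_tu=\Delta u+u$ in $D^\alpha_{\rho(t)}$, $t\in\R$, which vanishes on the boundary and has unit mass. Both $\rho$ and $u$ have period $2\pi/\omega$.
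\end{prop}

\begin{proof}
\emph{Step 1: the equations.} Let $\X^j$ be the Banach space of real functions
\[
f(x,t)=\sum_{k\in\mathbb Z}f_k(x)e^{ik\omega t}\qquad\text{with}\qquad\sum_k\|f_k\|_{j,k\omega}<\infty .
\]
Let $\Y^j\subset\X^j$ consist of the functions of $t$ alone, and $\X^2_0\subset\X^2$ of those vanishing on $\partial D$. Each $\X^j$ is a Banach algebra, up to an equivalent norm. By interpolation, $\nabla:\X^{j+1}\to\X^j$ and $\partial_t:\X^2\to\X^0$ are bounded.

Set $v(x,t)=u(\Phi_{\rho(t)}(x),t)$, $J=I+\rho DV^\alpha$ and $\nabla_\rho=J^{-T}\nabla$. Define
\begin{align*}
E_1(v,\rho,\alpha)&=\partial_tv-\rho'\,V^\alpha\cdot\nabla_\rho v-\nabla_\rho\cdot\nabla_\rho v-v,\\
E_2(v,\rho,\alpha)&=1+\int_{\partial D}(\det J)\,\nabla_\rho v\cdot J^{-T}\nu\,\dd S .
\end{align*}
The equation $E_1=0$ is the PDE for $u$, and $E_2=0$ says that the total boundary flux of $u$ is $-1$. If both hold and $v\in\X^2_0$, then the mass $m(t)$ of $u$ satisfies $m'=m-1$. Being periodic, it equals $1$.

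Expanding $J^{-1}$ in a Neumann series shows that $E=(E_1,E_2)$ is a smooth map from a neighbourhood of $(U,0,0)$ in $\X^2\times\Y^2\times\R^2$ to $\X^0\times\Y^1$. Moreover $E(U,0,\alpha)=0$. The derivative of $E$ in $(v,\rho)$ at this point is
\begin{equation}\label{lin}
(w,\rho)\mapsto\Big((\partial_t-\Delta-1)\bar w,\ \int_{\partial D}\partial_\nu\bar w\Big),\qquad\bar w=w-\rho\,V^\alpha\cdot\nabla U .
\end{equation}
This is clear when $\rho=0$. So it suffices to check that the derivative vanishes when $\bar w=0$. Extend $U$ smoothly and take $v=U\circ\Phi_\rho$. Then $E_1=-(\Delta U+U)\circ\Phi_\rho$ and $E_2=1+\int_{D^\alpha_\rho}\Delta U$. Both vanish to first order in $\rho$, because $\Delta U+U=0$ on $\overline D$ and $\Delta U=0$ on $\partial D$.

\emph{Step 2: rescaling.} For $w\in\X^2_0$, and $\zeta\in\Y^2$ with $\zeta_{\pm1}=0$, put
\[
G(\eps;w,\zeta,\alpha)=\eps^{-1}E\big(U+\eps w,\ \eps(\cos\omega t+\zeta),\ \alpha\big).
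\]
This map extends smoothly to $\eps=0$, where it is given by \eqref{lin} with $\rho=\cos\omega t+\zeta$. Let $W$ solve $(i\omega-1-\Delta)W=0$ with $W=g_0$ on $\partial D$, and set
\[
w^*=\operatorname{Re}(e^{i\omega t}W)+\cos(\omega t)\,V_0\cdot\nabla U\in\X^2_0 .
\]
By \eqref{flux} and Lemma~\ref{lem:freq}, $G(0;w^*,0,0)=0$.

\emph{Step 3: invertibility.} We show that the derivative of $G$ in $(w,\zeta,\alpha)$ at this point is an isomorphism onto $\X^0\times\Y^1$. Given $(f,b)\in\X^0\times\Y^1$, we must solve
\begin{gather*}
(\partial_t-\Delta-1)\bar w=f,\qquad\int_{\partial D}\partial_\nu\bar w=b,\\
\text{where}\quad\bar w=w-\big(\zeta V_0+\cos(\omega t)(\alpha_1V_1+\alpha_2V_2)\big)\cdot\nabla U .
\end{gather*}
The condition $w=0$ on $\partial D$ reads $\bar w=\zeta g_0+\cos(\omega t)(\alpha_1g_1+\alpha_2g_2)$. The Fourier modes decouple, and the negative modes are the conjugates of the positive ones.

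For $k=0$, the Fredholm condition $\int_Df_0U=\zeta_0\int_{\partial D}g_0\partial_\nu U$ determines $\zeta_0$. Then $\bar w_0$ is determined up to a multiple of $U$, which is fixed by $b_0$.

For $k=1$, by \eqref{flux} the flux condition is
\[
\tfrac12(i\omega-1)(\alpha_1+i\alpha_2)=b_1-\int_{\partial D}\partial_\nu R_\omega f_1 .
\]
It determines $\alpha$, and then $w_1$.

For $k\ge2$, the flux condition is
\[
(ik\omega-1)\,\zeta_k\int_{\partial D}g_0H_{k\omega}=b_k-\int_{\partial D}\partial_\nu R_{k\omega}f_k .
\]
By Lemma~\ref{lem:freq} and \eqref{res}, it determines $\zeta_k$, and
\[
k^{5/4}|\zeta_k|\le C\big(k^{3/4}|b_k|+\|f_k\|_{0,k\omega}\big).
\]
Finally $w_k=R_{k\omega}\big(f_k+\zeta_k(ik\omega-1-\Delta)(V_0\cdot\nabla U)\big)$. By \eqref{res},
\[
\|w_k\|_{2,k\omega}\le C\big(\|f_k\|_{0,k\omega}+k^{5/4}|\zeta_k|\big).
\]
Summing over $k$ proves the invertibility.

The implicit function theorem now gives a zero of $G$ for each small $\eps$, with $\alpha=O(\eps)$. For $\eps\ne0$, the function $\rho=\eps(\cos\omega t+\zeta)$ is not constant. The function $v=U+\eps w$ vanishes on $\partial D$ and is $C^1$-close to $U$, so it is positive in $D$.
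\end{proof}

\subsection{Construction of the fitness}

Let $p$ be the gauge of $D$, that is, the positively $1$-homogeneous function equal to $1$ on $\partial D$. Extend $\gamma^\alpha$ to be $0$-homogeneous, and put
\[
\F_0=(1-p)/\gamma^\alpha\qquad\text{on }\R^d\setminus\{0\}.
\]
Apart from the origin, $\{\F_0>-\rho\}=D^\alpha_\rho$ for small $\rho$. The function $\F_0$ is smooth, is Lipschitz away from $0$, tends to $-\infty$, and satisfies $x\cdot\nabla\F_0<0$.

Let $\chi$ be a smooth radially non-increasing cut-off, equal to $1$ near $0$ and supported in $\{p<\frac12\}$. For a large constant $C$, the function
\[
\F=\chi\,(C-\|x\|^2)+(1-\chi)\F_0
\]
is smooth and confining, with $x\cdot\nabla\F<0$ for $x\ne0$. It satisfies $\Omega_{-\rho}=D^\alpha_\rho$ for $|\rho|\le\rho_0$, with $\rho_0>0$ independent of small $\alpha$. So for small $\eps$, Proposition~\ref{prop:hopf} gives a periodic classical solution of \eqref{pb}, with $\ell=-\rho$.

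Suppose now that $D$ is convex with positive principal curvatures. For $A$ large and $\rho_0$ small, uniformly in small $\alpha$, the function $-e^{-A\F_0}$ has negative definite Hessian on $\{|\F_0|\le2\rho_0\}$, and the sets $D^\alpha_{\pm\rho_0}$ are convex. Let $p_\pm$ be their gauges, and define
\[
\F=\begin{cases}-e^{-A\rho_0}+a(1-p_-)&\text{in }D^\alpha_{-\rho_0},\\
-e^{-A\F_0}&\text{in }D^\alpha_{\rho_0}\setminus D^\alpha_{-\rho_0},\\
-e^{A\rho_0}+a'(1-p_+)&\text{outside }D^\alpha_{\rho_0}.\end{cases}
\]
Take $a>0$ small and $a'$ large. Near each interface, $\F$ is then the minimum of the two adjacent concave expressions. Thus $\F$ is concave and confining, and Proposition~\ref{prop:hopf} gives a periodic solution with $\ell=-e^{A\rho}$. This proves Theorem~\ref{thm:per}.

\section{Proof of Theorem \ref{thm:hydro}: The hydrodynamic limit}\label{sec:hydro}

Fix $T<\infty$. Realise the $N$-BBM inside $N$ independent branching Brownian motions, in which removed particles are only marked and go on moving and branching. To each particle present at time $T$, associate its ancestral path $w$ and the time $s$ at which its line of descent was removed, with $s=T$ if it never was. Let $\Pi^N$ be the empirical probability measure of these pairs on $\mathcal S_T$. By the selection rule, $\Pi^N$ is ordered.

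By the law of large numbers and the many-to-one formula, the number of pairs divided by $N$ tends to $e^T$ in probability, and the first marginal of $\Pi^N$ tends in probability to the law of $B$. Given the history up to a time $t<T$, the $N$ unmarked particles have independent, identically distributed numbers of descendants at time $T$, with mean $e^{T-t}$ and finite variance. So for bounded continuous $f$,
\begin{equation}\label{lln}
\int f(w_t)\mathbf 1_{\{s>t\}}\,\dd\Pi^N-e^{-t}\int f\,\dd\mu^N_t\to0\qquad\text{in probability}.
\end{equation}
Taking $f=1$ shows that the second marginal converges to the exponential law truncated at $T$.

Every subsequence has a further subsequence along which both marginals converge almost surely. Along it, $\Pi^N$ is almost surely tight. By Lemmas \ref{lem:ord} and \ref{lem:loynes}, its only limit point is the law of $(B,\tau_\ell\wedge T)$, where $\ell$ is the barrier for $\mu_0$. Hence $\Pi^N$ converges to this law in probability. Since $\P(\tau_\ell=t)=0$, \eqref{lln} gives $\int f\,\dd\mu_t^N\to\int f\,\dd\mu_t$ in probability, as required.

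\section{Appendix}

We prove Proposition~\ref{prop:res}. In a thin domain of slowly varying width, the Laplacian is approximated by a Schr\"odinger operator; see for instance \cite{FS}. We first prove the version of this fact that we need, and then give two suitable potentials.

\begin{lem}\label{lem:thin}
Let $1\le n<d$, let $G\subset\R^n$ be a ball centred at $0$, and let $W\in C^\infty(\overline G)$ be real. Let $E$ be the principal Dirichlet eigenvalue of $-\Delta+W$ on $G$. Suppose that, for some $\omega>0$, the values of the solution $\Psi\in H^1_0(G)$ of
\begin{equation}\label{Psi}
(i\omega-E-\Delta+W)\Psi=1
\end{equation}
surround $0$. Then $\R^d$ contains a smooth resonant domain $D\ni0$ with $x\cdot\nu>0$. If $W=0$, it can be taken convex with positive principal curvatures.
\end{lem}

\begin{proof}
For any bounded domain $D$ and $f\in C^\infty(\R^d)$, put
\[
\Lambda_{D,\omega}(f)=\int_D\Big(f+\psi_\omega\big(\Delta f+(\lambda_D-i\omega)f\big)\Big).
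\]
If $D$ is smooth, Green's formula gives $\Lambda_{D,\omega}(f)=\int_{\partial D}fH_\omega$. So a smooth $D$ is resonant as soon as, for some frequency, finitely many values $\Lambda_{D,\omega}(f_j)$ with $f_j\ge0$ surround $0$.

Let $m=d-n$. Let $\chi>0$ be the $L^2$-normalised principal eigenfunction of the unit ball $\mathbb B\subset\R^m$, with eigenvalue $\kappa$. For small $\eta>0$, put $a=1-\eta^2W/(2\kappa)$ and
\[
D_\eta=\{(x,y)\in\R^n\times\R^m:\eta x\in G,\ \|y\|<a(\eta x)\}.
\]
Write functions on $D_\eta$ as $\phi=a^{-m/2}v(X,Y)$, where $X=\eta x$ and $Y=y/a(X)$. Then $\eta^n\int|\phi|^2=\int_{G\times\mathbb B}|v|^2$, and $\eta^{n-2}\int(|\nabla\phi|^2-\kappa|\phi|^2)$ equals
\[
q_\eta(v)=\int_{G\times\mathbb B}\bigg(\frac{|\nabla_Yv|^2-\kappa|v|^2}{\eta^2a^2}+W_\eta|v|^2+\Big|\nabla_Xv-\frac{\nabla a}a\big(Y\cdot\nabla_Yv+\tfrac m2v\big)\Big|^2\bigg).
\]
Here $W_\eta=\kappa\eta^{-2}(a^{-2}-1)\to W$ uniformly, and $\nabla a=O(\eta^2)$. The first term is non-negative after integration in $Y$. Its sesquilinear form vanishes when one argument has the form $\Theta(X)\chi(Y)$.

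Suppose that $\|v_\eta\|_{L^2}$ and $q_\eta(v_\eta)$ are bounded. The first term then bounds $\nabla_Yv_\eta$ and the third bounds $\nabla_Xv_\eta$, so $v_\eta$ is bounded in $H^1_0$. Every limit point has the form $\Theta(X)\chi(Y)$, and along the corresponding subsequence
\[
\liminf q_\eta(v_\eta)\ge\int_G|\nabla\Theta|^2+W|\Theta|^2 .
\]
Conversely, $q_\eta(\Theta\chi)$ converges to this integral for each fixed $\Theta\in H^1_0(G)$. It follows that $E_\eta:=\eta^{-2}(\lambda_{D_\eta}-\kappa)\to E$.

Write the solution of \eqref{psi} on $D_\eta$, with frequency $\eta^2\omega$, as $\eta^{-2}a^{-m/2}v_\eta$. Then
\[
q_\eta(v_\eta,\zeta)+(i\omega-E_\eta)\int v_\eta\bar\zeta=\int a^{m/2}\bar\zeta\qquad\text{for all }\zeta\in H^1_0(G\times\mathbb B).
\]
Take $\zeta=v_\eta$. The imaginary part bounds $\|v_\eta\|_{L^2}$, and the real part then bounds $q_\eta(v_\eta)$. Taking $\zeta=\Theta\chi$ identifies the limit: $v_\eta\to c\Psi\chi$ in $L^2$, where $c=\int\chi>0$. Consequently, for $f\in C^\infty_c(G)$,
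\[
\eta^{n+2}\Lambda_{D_\eta,\eta^2\omega}\big(f(\eta x)\big)\to\kappa c^2\int_Gf\Psi .
\]
Choose functions $f_j\ge0$ approximating point masses at finitely many points where the values of $\Psi$ surround $0$. For a small $\eta$, which we now fix, the corresponding values of $\Lambda$ surround $0$.

It remains to smooth the domain. If $\eta$ is small, then $a(\theta X)>\theta a(X)$ for $0\le\theta<1$, so $\theta\overline{D_\eta}\subset D_\eta$. Thus $D_\eta$ is star-shaped, with a continuous positive radial function. Approximating this function gives smooth domains $D^k$ with $x\cdot\nu>0$ and $(1-1/k)D_\eta\subset D^k\subset D_\eta$. If $W=0$, then $D_\eta$ is convex, and the $D^k$ can be taken convex with positive curvatures. We have $\lambda_{D^k}\to\lambda_{D_\eta}$. The same energy bound as above shows that the solutions of \eqref{psi} on $D^k$, extended by zero, converge weakly in $H^1_0(D_\eta)$ to the solution on $D_\eta$. Hence the values of $\Lambda$ converge, and $D^k$ is resonant for large $k$.
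\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res} for $d\ge2$]
We apply Lemma~\ref{lem:thin} with $n=1$. Choose even, smooth, positive functions $M_k$ on $\R$, equal to $(1+\xi^2)^{-2}$ for $|\xi|\ge1$, such that as $k\to\infty$,
\[
k^{-1}M_k(\xi)\,\dd\xi\to\dd\xi\ \text{ weakly on }[-1,1],\qquad\int_{-1}^1M_k^{3/4}\to0.
\]
It suffices to place $2k$ evenly spaced, very narrow bumps of unit mass on a very small background.

The map $X(\xi)=\int_0^\xi M_k^{1/2}$ sends $\R$ onto a bounded symmetric interval $G$. Define $\varphi$ on $G$ by $\varphi(X(\xi))=M_k(\xi)^{1/4}$. For $\xi\ge1$ we have $X=X_0+\arctan\xi$ and $\varphi=\cos(X-X_0)$, for a constant $X_0$. So $\varphi$ has simple zeros at the ends of $G$, and $W=\varphi''/\varphi$ is smooth on $\overline G$. As $\varphi$ is a positive Dirichlet eigenfunction, $E=0$.

Take $\omega=50/k$, and let $f_k(\xi)=(\Psi/\varphi)(X(\xi))$. Since $\Psi/\varphi$ is smooth on $\overline G$ and $\partial_\xi=\varphi^2\partial_X$, the even function $f_k$ is bounded, and $f_k'\to0$ at $\pm\infty$. Equation \eqref{Psi} becomes
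\begin{equation}\label{ode}
-f_k''+50i\,k^{-1}M_kf_k=M_k^{3/4}.
\end{equation}
Let $N_k^2=\int|f_k'|^2+k^{-1}\int M_k|f_k|^2$. Then $\min_{[-1,1]}|f_k|\le CN_k$, and hence $|f_k(\xi)|\le CN_k(1+|\xi|^{1/2})$. Multiplying \eqref{ode} by $\bar f_k$ and integrating gives
\[
N_k^2\le C\int M_k^{3/4}|f_k|\le CN_k .
\]
So $N_k$ is bounded, and a subsequence of $f_k$ converges locally uniformly to an even function $f$. It satisfies $f''=50if$ on $(-1,1)$. Integrating \eqref{ode} over $\R$ and passing to the limit gives
\[
50i\int_{-1}^1f=\int_{|\xi|>1}(1+\xi^2)^{-3/2}\,\dd\xi\ne0.
\]
Therefore $f(\xi)=c\cosh(5(1+i)\xi)$ on $[-1,1]$, with $c\ne0$. At $5\xi=0,\frac\pi2,\pi,\frac{3\pi}2$, the values of $f/c$ are positive multiples of $1,i,-1,-i$. So for some large $k$ the values of $f_k$ surround $0$, and hence so do those of $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res} in the convex case]
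Let $d\ge400$. We apply Lemma~\ref{lem:thin} with $n=d-1$, $W=0$, and $G$ the unit ball. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\beta$, where $\beta=n/2-1$. We use the product formula for $J_\beta$ and the facts \cite[Chapter XV]{Watson}
\[
E=j_1^2>\beta^2,\qquad\sum_kj_k^{-2}=\frac1{4(\beta+1)}.
\]
Take $\omega=E/4$ and $z=i\omega-E$. Then
\[
z\Psi(X)=1-A(\|X\|^2),\qquad A(r)=\prod_{k\ge1}\frac{j_k^2+zr}{j_k^2+z}.
\]
For $0\le r\le\frac12$, we have $|j_k^2+zr|\ge j_k^2-E/2$ and $|j_k^2+z|\le j_k^2-3E/4$. So every factor has modulus at least $1$, and the first has modulus at least $2$. Thus $|A(r)|\ge2$.

As $r$ goes from $0$ to $\frac12$, the argument of $A(r)$ increases by
\[
\sum_k\arctan\frac{E/8}{j_k^2-E/2}\ge\sum_k\arctan\frac{E}{8j_k^2}\ge\frac E9\sum_kj_k^{-2}>\frac{\beta-1}{36}>\frac{3\pi}2 .
\]
Hence $-A$ takes values in four directions at successive right angles. Since $|A|\ge2$, the directions of $1-A$ and $-A$ differ by at most $\pi/6$. Consecutive directions among the four corresponding values of $z\Psi$ are therefore at most $5\pi/6$ apart. These values surround $0$.
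\end{proof}

\end{document}
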